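\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{corollary}[theo]{\sc Corollary}
\newtheorem{proposition}[theo]{\sc Proposition}
\newtheorem{definition}[theo]{\sc Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbf P}

\title{$k$-very ample line bundles on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Fano manifold of any dimension $n$, the $k$-very ample line bundles are characterized by finitely many linear inequalities when $k\geq (n+1)^9$. This extends Di Rocco's theorem on Del Pezzo surfaces. We also determine which projective varieties admit such a characterization.
\end{abstract}

\maketitle

\section{Introduction.}

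A line bundle $L$ on a projective variety $X$ is $k$-very ample if every subscheme of length $k+1$ imposes independent conditions on $H^0(L)$. On a surface, the criterion of Reider and Beltrametti--Sommese \cite{BS} traces the failure of this property to a curve. In this way Di Rocco \cite{DR} described the $k$-very ample line bundles on Del Pezzo surfaces by their degrees on finitely many curves. K3 and Enriques surfaces are treated in \cite{Kn}. The criterion rests on Bogomolov's inequality for bundles on a surface. In higher dimension, descriptions are known in special cases, such as toric manifolds \cite{DR2} and the anticanonical bundle of a Fano threefold \cite{BDS}.

Here we treat all Fano manifolds. Our main result (Theorems \ref{fano} and \ref{allk}) is the following.
\medskip

{\em Let $L$ be a line bundle on a Fano manifold $X$ of dimension $n\geq 2$, and let $k\geq (n+1)^9$. Then $L$ is $k$-very ample if and only if
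\begin{equation}\tag{$*$}
L\cdot C\geq k+2p_a(C)\quad\text{for every integral curve $C$ with } -K_X\cdot C\leq n+1 .
\end{equation}
The same equivalence holds for every $k\geq 0$ if $-K_X\cdot L\cdot S\geq\gamma$ for all integral surfaces $S\subseteq X$, where $\gamma$ is a constant depending only on $X$.}
\medskip

The curves in $(*)$ have finitely many numerical classes and genera, so $(*)$ is a finite system of inequalities. The exceptions in Di Rocco's theorem are accounted for by curves of genus one. As $n$ grows, curves of arbitrarily large genus are needed.

We also find exactly how far such a description extends. A projective variety, with any singularities and in any characteristic, has one for all large $k$ if and only if its closed cone of curves is spanned by finitely many curves (Theorem \ref{general}).

The tool is a Reider-type criterion in every dimension, Theorem \ref{reider}. It applies to all finite subschemes, including those that are not limits of distinct points. Its proof combines three known ideas.
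\begin{itemize}
\item A flat step in the first difference of the Hilbert function of a set of points produces a curve. This is due to Davis \cite{Da} in the plane and to Bigatti, Geramita and Migliore \cite{BGM} in $\PP^N$; see also \cite{AM}, \cite{EP}, \cite{Pi}. These results concern the bundles $\cO_{\PP^N}(t)$.
\item To pass to an arbitrary line bundle we use a complex that is exact off a curve, as in \cite{GLP}.
\item The exact inequality comes from the duality argument of Catanese, Franciosi, Hulek and Reid \cite{CFHR}.
\end{itemize}

We obtain no criterion when $k<(n+1)^9$ and $L$ has small degree on some surface, and the constant $\gamma$ is not effective. The exponent $9$ is not claimed to be optimal, but a bound growing with $n$ is necessary (Section 5).

\section{Background material.}

\noindent{\sf Notation.}
\smallskip

We work over an algebraically closed field, which is $\mathbf C$ for Fano manifolds and in Section 5. Varieties are integral, projective and of positive dimension. Line bundles are often written additively.

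A {\em curve} is a nonempty projective scheme $B$ of pure dimension one without embedded points. It may be reducible or nonreduced. We put $p_a(B)=1-\chi(\cO_B)$. The dualizing sheaf $\omega_B$ satisfies $\chi(\omega_B)=-\chi(\cO_B)$. The degree $L\cdot B=\chi(L_B)-\chi(\cO_B)$ is the sum of the degrees of $L$ on the components of $B$, counted with multiplicity.

We write $\cI_{Z/Y}$ for the ideal sheaf of $Z$ in $Y$.
\medskip

\noindent{\sf $k$-very ampleness.}

\begin{definition}
A line bundle $L$ on $X$ {\bf separates} a finite subscheme $Z$ if $H^0(X,L)\to H^0(L_Z)$ is onto. It is {\bf $k$-very ample} if it separates all subschemes of length $k+1$. A finite subscheme is {\bf critical} for $L$ if $L$ does not separate it but separates all its proper subschemes.
\end{definition}

If $L$ separates $Z$, it separates every subscheme of $Z$. Hence $L$ is $k$-very ample exactly when it has no critical subscheme of length at most $k+1$. Recall that $\cO_{\PP^N}(k)$ is $k$-very ample.
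\medskip

\noindent{\sf Regularity and Hilbert functions.}
\smallskip

Let $A$ be ample and globally generated. A coherent sheaf $\cF$ is {\em $0$-regular} with respect to $A$ if $H^i(\cF\otimes A^{-i})=0$ for all $i>0$. By Mumford's theorem \cite[1.8.5]{La}, $\cF$ is then globally generated, and $H^i(\cF\otimes A^{q})=0$ for $i>0$ and $q\geq -i$.

Fujita's vanishing theorem, valid in every characteristic, can be stated as follows.

\begin{proposition}[see \cite{Fu}]\label{fujita}
If $A$ is very ample on $X$, there is an integer $\rho\geq0$ such that $N+\rho A$ is $0$-regular with respect to $A$ for every nef line bundle $N$.
\end{proposition}

\begin{theo}[Macaulay, Gotzmann; see {\cite[4.2, 4.3]{BH}}]\label{mg}
Let $J$ be a homogeneous ideal of a polynomial ring $R$, and let $h(i)=\dim (R/J)_i$.

a) If $j\geq1$ and $h(j)\leq j$, then $h(j+1)\leq h(j)$.

b) If $j\geq 1$, $h(j+1)=h(j)\leq j$ and $J$ is generated in degrees at most $j$, then $h(i)=h(j)$ for all $i\geq j$.

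c) A curve $B\subseteq\PP^N$ of degree $e$ satisfies $2p_a(B)-2\leq e(e-3)$.
\end{theo}

Part c) is read off from Gotzmann's form of the Hilbert polynomial of $B$, which is $\sum_{s=1}^e(i+2-s)+c$ with $c\geq0$. By c) and \cite[1.19]{KM}, integral curves of bounded degree have only finitely many numerical classes and arithmetic genera.

\begin{lemma}[see {\cite[B.1.2]{La}}]\label{chase}
Let $\cdots\to\cF_1\to\cF_0\to\cF\to0$ be a finite complex of coherent sheaves on $\PP^N$. Suppose that $\cF_0\to\cF$ is onto and that the complex is exact outside a closed set of dimension at most one. If $H^{i+1}(\cF_i)=0$ for all $i\geq0$, then $H^1(\cF)=0$.
\end{lemma}

\noindent{\sf Fano manifolds.}
\smallskip

A Fano manifold is a smooth complex projective variety with $-K_X$ ample.

\begin{proposition}\label{facts}
Let $X$ be a Fano manifold of dimension $n$.

a) The closed cone of curves is spanned by finitely many rational curves $C$ with $-K_X\cdot C\leq n+1$.

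b) The nef line bundles form a finitely generated monoid, and each has a globally generated positive multiple.

c) $R^1f_*\cO_X=0$ for every morphism $f$ from $X$ to a projective scheme.

d) $-aK_X$ is very ample for $a=n(n+1)^2/2$.
\end{proposition}

\begin{proof}
Part a) is Mori's cone theorem \cite[1.24]{KM}. The group $\operatorname{Pic}X$ is a lattice in $N^1(X)_{\mathbf R}$, so b) follows from a), Gordan's lemma and the base point free theorem \cite[3.3]{KM}. Part c) is relative Kodaira vanishing.

By \cite{AS}, $K_X+mH$ is globally generated for $H$ ample and $m>n(n+1)/2$. So $G=-\frac{n(n+1)}2K_X$ is globally generated. By Kodaira vanishing $nG$ is $0$-regular with respect to $G$. Hence $(n+1)G$ is very ample \cite[1.8.22]{La}.
\end{proof}

\section{Critical subschemes and curves.}

We begin with the obstruction given by a single curve.

\begin{lemma}\label{nec}
Let $L$ be $k$-very ample on $X$, and let $C\subseteq X$ be an integral curve of arithmetic genus $g$. Then $L\cdot C\geq k$. If $k\geq 4g$, then $L\cdot C\geq k+2g$.
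\end{lemma}

\begin{proof}
Put $d=L\cdot C$. Since $L$ separates $k+1$ points of $C$, we have $h^0(L_C)\geq k+1$, and so $d\geq k$. Suppose that $4g\leq k\leq d\leq k+2g-1$. Then $H^1(L_C)=0$, because $d>2g-2$.

Let $\nu:\tilde C\to C$ be the normalization, $\tilde g$ its genus, and $\cO_{\tilde C}(-D)$ the conductor. We have $\deg D\leq 2(g-\tilde g)$ and $\omega_C\subseteq\nu_*\omega_{\tilde C}(D)$, see \cite[IV.11]{Se}. The line bundle $\nu^*L\otimes\omega_{\tilde C}^{-1}(-2D)$ has degree at least $d-4g+2\tilde g+2>\tilde g$. A nonzero section of it gives an injection
$$\omega_C\subseteq\nu_*\omega_{\tilde C}(D)\longrightarrow\nu_*\big(\nu^*L(-D)\big)\subseteq L_C .$$
The image of $\omega_C$ is $\cI_{Z/C}\otimes L$, where $Z$ has length
$$\chi(L_C)-\chi(\omega_C)=d-2g+2\leq k+1 .$$
Now $H^1(\cI_{Z/C}\otimes L)=H^1(\omega_C)\neq0$, while $H^1(L_C)=0$. So $L$ does not separate $Z$, a contradiction.
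\end{proof}

The next lemma is the argument of \cite[Section 2]{CFHR}, in the form that we need.

\begin{lemma}\label{dual}
Let $Y$ be a projective scheme of dimension at most one, $L$ a line bundle on $Y$, and $Z\subset Y$ a subscheme of finite length $\ell\geq0$. Let $\theta$ be a nonzero linear form on $H^1(\cI_{Z/Y}\otimes L)$. Then there is a curve $B\subseteq Y$ such that $\theta$ factors through $H^1(\cI_{Z\cap B/B}\otimes L)$ and
$$L\cdot B\leq 2p_a(B)-2+\ell .$$
\end{lemma}

\begin{proof}
Since $\theta\neq0$, $Y$ has dimension one. Its dualizing sheaf $\omega_Y$ represents the functor $\cF\mapsto H^1(\cF)^*$. In particular $\omega_Y$ has no nonzero subsheaf of finite length. The form $\theta$ corresponds to a nonzero map $\varphi:\cI_{Z/Y}\otimes L\to\omega_Y$. Write its kernel as $\cK\otimes L$.

Let $\cJ/\cK$ be the largest subsheaf of finite length of $\cO_Y/\cK$. The ideal $\cJ$ defines a curve $B$. The sheaf $\cI_{Z/Y}/\cK$ has no nonzero subsheaf of finite length, so $\cJ\cap\cI_{Z/Y}=\cK$. Therefore $\cI_{Z/Y}/\cK=\cI_{Z\cap B/B}$, and $\varphi$ factors through an injection
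$$\cI_{Z\cap B/B}\otimes L\longrightarrow \mathcal Hom(\cO_B,\omega_Y)=\omega_B .$$
This gives the factorization of $\theta$.

The two sheaves have the same length at each generic point of $B$, so the cokernel has finite length. Comparing Euler characteristics gives $L\cdot B+\chi(\cO_B)-\ell\leq-\chi(\cO_B)$.
\end{proof}

The following is a quantitative form of results in \cite{BGM} and \cite{AM}. We give a proof that covers nonreduced schemes in any characteristic.

\begin{lemma}\label{step}
Let $t\geq0$, and let $Z\subset\PP^N$ be a subscheme of length $\ell$ that is not separated by $\cO(t)$. Assume $(t+3)^2\geq4\ell+4$. Then $Z$ lies in a one-dimensional subscheme $Y$ of degree at most $(t+1)/2$ such that $\cI_{Y/\PP^N}$ has a finite resolution $\cdots\to F_1\to F_0$ in which $F_i$ is a sum of bundles $\cO(-m)$ with $m\leq t+i$.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $\PP^N$ and $I$ the saturated ideal of $Z$. Choose a linear form $x$ vanishing at no point of $Z$, and denote images in $\bar R=R/xR$ by a bar. Since $x$ is a nonzerodivisor on $R/I$, the function $h(i)=\dim(\bar R/\bar I)_i$ is the first difference of the Hilbert function of $Z$. Thus $\sum h(i)=\ell$. By hypothesis $h(i)>0$ for some $i>t$, and hence for all $0\leq i\leq t+1$.

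{\em The flat step.} We have
$$\sum_{i=0}^{t+1}\min(i+1,\,t+2-i)=\Big\lfloor\frac{(t+3)^2}4\Big\rfloor>\ell .$$
So the inequalities
\begin{equation}\label{tent}
h(i)\geq\min(i+1,\,t+2-i),\qquad 0\leq i\leq t+1,
\end{equation}
cannot all hold.

Call $j$ {\em flat} if $1\leq j\leq t$ and $h(j+1)=h(j)\leq j$. If $h(i)\leq i$, then $h$ is nonincreasing from $i$ on, by Theorem \ref{mg} a). If moreover no index $j\geq i$ is flat, then $h$ decreases strictly from $i$ to $t+1$, and so $h(i)\geq t+2-i$. Thus \eqref{tent} holds for every $i$ that exceeds all flat indices. In particular a flat index exists.

Let $j$ be the largest one, and put $d=h(j)$. For $i\leq j$ we have $h(i)\geq\min(i+1,d)$. If $d\geq\lfloor (t+3)/2\rfloor$, then \eqref{tent} would hold for these $i$ too. Hence $1\leq d\leq(t+1)/2$.

{\em The scheme $Y$.} Let $J$ be the ideal generated by the forms of degree at most $j$ in $I$, and let $Y\supseteq Z$ be the scheme it defines. We have $\dim(\bar R/\bar J)_j=d$. The dimension in degree $j+1$ is at most $d$ by Theorem \ref{mg} a), and at least $d$ because $\bar J\subseteq\bar I$. By Theorem \ref{mg} b) it equals $d$ in all degrees $i\geq j$.

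So $\bar J$ defines a scheme of length $d$ in $\PP^{N-1}$. Such a scheme imposes $d$ conditions in every degree $i\geq d-1$. As $d\leq j$, the ideal $\bar J$ agrees with its saturation in degrees $i\geq j$ and has regularity at most $j$. That is, the $i$-th term of its minimal free resolution is generated in degrees at most $j+i$.

Consider the kernel $Q=(J\cap xR)/xJ$ of the surjection $J/xJ\to\bar J$. The generators of $J$ have degree at most $j$, and the first syzygies of $\bar J$ have degree at most $j+1$. So $Q$ is generated in degrees at most $j+1$. But if $xf\in J$ with $\deg f\leq j$, then $f\in I$, and hence $f\in J$. Therefore $Q=0$.

Thus $x$ is a nonzerodivisor on $R/J$. It follows that $J$ and $\bar J$ have the same graded Betti numbers, and that $Y$ has dimension one and degree $d$. Since $j\leq t$, the minimal resolution of $J$ has the required form.
\end{proof}

We can now prove the criterion that takes the place of the Reider-type theorem of \cite{BS}.

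\begin{theo}\label{reider}
Let $L$ be a line bundle on a variety $X\subseteq\PP^N$ such that $L(-t)$ is $0$-regular, with $t\geq0$. Let $Z$ be a critical subscheme of length $\ell$, with $(t+3)^2\geq4\ell+4$. Then $Z$ lies on a curve $B\subseteq X$ such that
$$L\cdot B\leq 2p_a(B)-2+\ell .$$
The degree $e$ of $B$ satisfies $e\leq(t+1)/2$ and $e(t+3-e)\leq\ell$.
\end{theo}

\begin{proof}
The bundle $L(-t)$ is globally generated, so it has a section vanishing at no point of $Z$. If $\cO(t)$ separated $Z$, multiplication by this section would show that $L$ does too. So Lemma \ref{step} applies. Let $Y$ and $F_\bullet$ be as in that lemma, and let $Y'=X\cap Y$.

Regard $L$ as a sheaf on $\PP^N$ and consider the complex
$$\cdots\to F_1\otimes L\to F_0\otimes L\to\cI_{Y'/X}\otimes L\to0 .$$
The map from $F_0\otimes L$ is onto. The complex is exact outside $Y$, where the resolution is locally split. For $m\leq t+i$ we have $H^{i+1}(L(-m))=0$ by regularity. Lemma \ref{chase} gives $H^1(\cI_{Y'/X}\otimes L)=0$. Hence $H^0(X,L)\to H^0(L_{Y'})$ is onto.

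Let $\lambda$ be a nonzero linear form on $H^0(L_Z)$ that vanishes on the image of $H^0(X,L)$. It then vanishes on the image of $H^0(L_{Y'})$. So $\lambda=\theta\circ\partial$, where
$$\partial:H^0(L_Z)\to H^1(\cI_{Z/Y'}\otimes L)$$
is the connecting map and $\theta$ is a nonzero linear form.

Lemma \ref{dual} gives a curve $B\subseteq Y'$ with $L\cdot B\leq2p_a(B)-2+\ell$. The factorization of $\theta$ and the naturality of $\partial$ show that $\lambda$ factors through $H^0(L_{Z\cap B})$. So $L$ does not separate $Z\cap B$. Since $Z$ is critical, $Z\subset B$.

Finally $e\leq\deg Y\leq(t+1)/2$. As $L(-t)$ is nef, Theorem \ref{mg} c) gives
$$te\leq L\cdot B\leq e(e-3)+\ell .\qedhere$$
\end{proof}

\section{$k$-very ampleness on Fano manifolds.}

We first show that, if $L$ is large in proportion to $k$, only integral curves of bounded degree matter.

\begin{proposition}\label{key}
Let $H$ be an ample line bundle on a variety $X$, and let $a,b$ be positive integers with $A=aH$ very ample. Let $\rho$ be as in Proposition \ref{fujita}, and assume
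$$k\geq 2ab(b+1)\big(a(b+1)+\rho\big).$$
Let $L$ be a line bundle such that $bL-kH$ is nef. Then $L$ is $k$-very ample if and only if $L\cdot C\geq k+2p_a(C)$ for every integral curve $C$ with $H\cdot C\leq b$.
\end{proposition}

\begin{proof}
Embed $X$ by $A$ and put $u=k/(ab)$. The bound on $k$ gives $u\geq4(ab+a+\rho)$. In particular $k\geq4(ab)^2$.

An integral curve with $H\cdot C\leq b$ has degree at most $ab$. So $4p_a(C)\leq2(ab)^2\leq k$, and the inequalities are necessary by Lemma \ref{nec}.

Conversely, suppose that they hold and that $L$ has a critical subscheme of length $\ell\leq k+1$. Put $t=\lfloor u\rfloor-\rho\geq0$. The bundle $L-(t+\rho)A$ is nef, so $L(-t)$ is $0$-regular. Also
$$(t+3)^2>(u-\rho+2)^2\geq u(u-2\rho+4)\geq u(4ab+8)\geq4k+8 .$$
Theorem \ref{reider} therefore gives a curve $B$, of degree $e=a\,H\cdot B$, with
\begin{equation}\label{ineq}
L\cdot B\leq 2p_a(B)+k-1 .
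\end{equation}

We claim that $H\cdot B\leq b$. Otherwise $e\geq e_0=a(b+1)$. The function $y(t+3-y)$ is increasing for $y\leq(t+1)/2$, and $e_0u=k+k/b$. Hence
$$k+1\geq e_0(t+3-e_0)>k+\frac kb-e_0(e_0+\rho-2).$$
This is impossible, since $k/b\geq2e_0(e_0+\rho)$.

So every integral component $C$ of $B$ has $H\cdot C\leq b$, and therefore $L\cdot C\geq k$. On the other hand $e\leq ab$, and \eqref{ineq} together with Theorem \ref{mg} c) gives
$$L\cdot B\leq k+1+e(e-3)<k+(ab)^2<2k .$$
Thus $B$ has a single component, of multiplicity one. Having no embedded points, $B$ is integral. Then $L\cdot B\geq k+2p_a(B)$ by hypothesis, contradicting \eqref{ineq}.
\end{proof}

\begin{theo}\label{fano}
Let $X$ be a Fano manifold of dimension $n$, and let $k\geq(n+1)^9$. A line bundle $L$ on $X$ is $k$-very ample if and only if $(*)$ holds.
\end{theo}

\begin{proof}
Take $H=-K_X$, $b=n+1$ and $a=n(n+1)^2/2$. For $N$ nef and $1\leq i\leq n$, the bundle $N+(n-i)aH-K_X$ is ample. By Kodaira vanishing we may take $\rho=n$.

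Either of the two conditions implies $L\cdot C\geq k$ for the curves of Proposition \ref{facts} a). These span the cone of curves and have $H\cdot C\leq b$. So in both cases $bL-kH$ is nef. Since $n\leq a$, the bound in Proposition \ref{key} is at most
$$2(n+1)(n+2)(n+3)a^2=\tfrac12\,n^2(n+2)(n+3)(n+1)^5\leq(n+1)^9 .\qedhere$$
\end{proof}

For small $k$, a condition on surfaces plays the part of the hypothesis on the self-intersection in Reider's theorem.

\begin{theo}\label{allk}
Let $X$ be a Fano manifold of dimension $n\geq2$. There is a constant $\gamma$ with the following property. Let $k\geq0$, and let $L$ satisfy $-K_X\cdot L\cdot S\geq\gamma$ for all integral surfaces $S\subseteq X$. Then $L$ is $k$-very ample if and only if $(*)$ holds.
\end{theo}

\begin{proof}
Suppose not. By Theorem \ref{fano} there are a fixed $k$ and line bundles $L_1,L_2,\dots$ for which the equivalence fails, with $-K_X\cdot L_i\cdot S\geq i$ for all $S$. Each $L_i$ satisfies one of the two conditions, so it is nef.

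Write $L_i=\sum_jm_{ij}G_j$, where the $G_j$ generate the nef monoid and $m_{ij}\geq0$. Choose $q>0$ such that all the $qG_j$ are globally generated. After passing to a subsequence, for each $j$ the sequence $m_{ij}$ is constant modulo $q$, and it is either constant or tends to infinity. The systems $|qG_j|$ with $m_{ij}\to\infty$ define a morphism $f:X\to P$ to a product of projective spaces; $P$ is a point if there are none. Then
$$L_i=L_1+f^*M_i ,$$
where every entry of the multidegree of $M_i$ tends to infinity.

If a fibre of $f$ contained a surface $S$, then $-K_X\cdot L_i\cdot S$ would be constant. So the fibres have dimension at most one. Hence $R^2f_*$ vanishes on coherent sheaves, and $R^1f_*$ is right exact and commutes with restriction to fibres. By Proposition \ref{facts} c), every curve $B$ in a fibre has $H^1(\cO_B)=0$, and so $p_a(B)\leq0$.

After passing to a further subsequence, we are in one of two cases.

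{\em Case 1: every $L_i$ is $k$-very ample and violates $(*)$.} There are finitely many inequalities in $(*)$. So we may assume that $L_i\cdot C<k+2p_a(C)$ for one integral curve $C$ and all $i$. Then $f$ contracts $C$, and $p_a(C)=0$. This contradicts Lemma \ref{nec}.

{\em Case 2: every $L_i$ satisfies $(*)$ and is not $k$-very ample.} As in the previous proof, $(n+1)L_1+kK_X$ is nef. Together with $(*)$, this shows that $L_1$ has degree at least $k$ on every curve.

Let $Z\subset X$ have length $k+1$. We claim that $R^1f_*(\cI_{Z/X}\otimes L_1)=0$. Otherwise the restriction of $\cI_{Z/X}\otimes L_1$ to some fibre $F$ has nonzero $H^1$. This restriction maps onto $\cI_{Z\cap F/F}\otimes L_1$ with kernel of finite length, so the latter sheaf has nonzero $H^1$ too. Lemma \ref{dual} then gives a curve $B\subseteq F$ with
$$L_1\cdot B\leq2p_a(B)-2+(k+1)\leq k-1 ,$$
which is impossible. Therefore $f_*L_1\to f_*(L_1|_Z)$ is onto.

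Choose a line bundle $M$ on $P$, independent of $Z$, such that $f_*L_1\otimes M$ is globally generated. Let $Z'$ be the scheme-theoretic image of $Z$; it has length at most $k+1$. The sections of $L_1+f^*M$ generate $f_*(L_1|_Z)\otimes M$ as an $\cO_{Z'}$-module.

For large $i$ all the degrees of $M_i-M$ are at least $k$, so $M_i-M$ separates $Z'$. Multiplying sections shows that $L_i$ separates $Z$. The bound on $i$ does not depend on $Z$. So $L_i$ is $k$-very ample, a contradiction.
\end{proof}

The Fano condition served to make the constants explicit. The exact range of this kind of characterization is as follows.

\begin{theo}\label{general}
For a projective variety $X$ over an algebraically closed field, the following are equivalent:

a) the closed cone of curves $\overline{NE}(X)$ is spanned by finitely many curves;

b) there are integral curves $C_1,\dots,C_s$ and an integer $k_0$ such that, for every $k\geq k_0$, a line bundle $L$ is $k$-very ample if and only if $L\cdot C_i\geq k+2p_a(C_i)$ for $i=1,\dots,s$.
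\end{theo}

\begin{proof}
Assume a). Fix a very ample $H$, and choose $b$ such that the integral curves with $H\cdot C\leq b$ span $\overline{NE}(X)$. Let $C_1,\dots,C_s$ represent all the pairs (numerical class, arithmetic genus) of such curves. Either condition in b) gives $L\cdot C_i\geq k$ for all $i$, so $bL-kH$ is nef. Now b) follows from Proposition \ref{key}.

Assume b). If $L\cdot C_i>0$ for all $i$, then a multiple of $L$ is $k$-very ample for $k=\max(k_0,1)$, so $L$ is ample. Passing to limits, every real class that is nonnegative on the $C_i$ is nef. By duality the $C_i$ span $\overline{NE}(X)$.
\end{proof}

This applies for instance to every Mori dream space. Along a single ray, no hypothesis on $X$ is needed.

\begin{corollary}\label{ray}
Let $D$ and $L$ be line bundles on a projective variety, with $L$ ample. Let $d$ be the least degree of $L$ on a curve. Let $\beta$ be the minimum of $D\cdot C-2p_a(C)$ over the integral curves with $L\cdot C=d$. For all large $m$, the bundle $D+mL$ is $k$-very ample if and only if $k\leq md+\beta$.
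\end{corollary}

\begin{proof}
It is enough to consider $k=md+\beta$ and $k=md+\beta+1$. Apply Proposition \ref{key} with $H=L$ and $b=d+1$. For large $m$ the bundle $b(D+mL)-kL$ is nef, and the curves of degree $d+1$ satisfy their inequalities. The curves of degree $d$ satisfy theirs exactly when $k\leq md+\beta$.
\end{proof}

\section{Observations.}

\noindent{\sf Del Pezzo surfaces.} Let $S$ be a Del Pezzo surface of degree one, and let $L$ have degree at least $k$ on all the exceptional curves. Then $N=L+kK_S$ is nef. For a smooth curve in $|-K_S|$, the inequality $(*)$ reads $-K_S\cdot N\geq2$. By the Hodge index theorem and adjunction, it fails exactly for $N=0$ and $N=-K_S$. These are the two infinite series of exceptions in \cite{DR}. The remaining one is $L=-K_S$, $k=1$, on a surface of degree two. It also violates the inequality of an anticanonical curve.
\medskip

\noindent{\sf The genus.} For $n\geq2g\geq2$, let $X$ be the hypersurface
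$$z^2=y^{2g+1}+x_1^{4g+2}+\dots+x_n^{4g+2}$$
in $\PP(1^n,2,2g+1)$, and let $H=\cO_X(1)$. Then $X$ is a Fano manifold with $-K_X=(n+1-2g)H$. The curve $x_2=\dots=x_n=0$ has genus $g$ and $H$-degree one. By Lemma \ref{nec}, for $k\geq4g$ the bundle $(k+2g-1)H$ is not $k$-very ample. Yet it satisfies the inequality of every curve of arithmetic genus less than $g$.
\medskip

\noindent{\sf The bounds.} On $\PP^n$ every curve has anticanonical degree at least $n+1$, so this number cannot be lowered in $(*)$.

On a smooth hypersurface of degree $n+1$ in $\PP^{n+1}$, the bundle $\cO(k)$ is $k$-very ample. A smooth plane section satisfies $(*)$ only for $k\geq n-1$. So the bound on $k$ in Theorem \ref{fano} must grow with $n$. Fujita's freeness conjecture, whose proof is announced in \cite{OA}, would allow $a=n(n+1)$ and give the bound $4(n+1)^7$. We have not used it.

The factor $4$ in Theorem \ref{reider} is optimal. For $t$ odd, two general plane curves of degree $(t+3)/2$ meet in $(t+3)^2/4$ points. By the Cayley--Bacharach theorem these form a critical subscheme for $\cO(t)$. They lie on no plane curve of degree at most $(t+1)/2$.
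\medskip

\noindent{\sf Abelian varieties.} Here the cone of curves can be round, but finitely many curves suffice up to automorphisms. By \cite{PS}, on an abelian variety $X$ there is a rational polyhedral cone $\Pi$ of nef classes that meets the orbit of every ample class.

Let $\Phi$ be a face of $\Pi$ containing no ample class. A rational class in its relative interior is numerically trivial on an abelian subvariety of positive dimension. So some integral curve $C_\Phi$ has degree zero on that class, and hence on all of $\Phi$. A class of $\Pi$ that is not ample lies in such a face. Therefore the polyhedron
$$\{L\in\Pi:\ L\cdot C_\Phi\geq1\text{ for all }\Phi\}$$
is the sum of a compact set of ample classes and a cone of nef classes. For a fixed ample $H$, it follows that $bL-H$ is nef on this polyhedron when $b$ is large. We also take $b\geq H\cdot C_\Phi$ for all $\Phi$.

Proposition \ref{key} and Lemma \ref{nec} now give integral curves $C_1,\dots,C_s$ and an integer $k_0$ with the following property. For $k\geq k_0$, an ample line bundle $L$ on $X$ is $k$-very ample if and only if
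$$L\cdot\sigma(C_i)\geq k+2p_a(C_i)\quad\text{for all $i$ and all }\sigma\in\operatorname{Aut}X .$$

\noindent{\sf The adjoint bundle.} Let $L$ be ample on any projective manifold $X$ of dimension $n$. The natural extension of Fujita's conjecture predicts that $K_X+(n+k+1)L$ is $k$-very ample. By Corollary \ref{ray}, this holds for all large $k$ if and only if
$$2p_a(C)-2\leq K_X\cdot C+n-1$$
for every integral curve $C$ with $L\cdot C=1$. We do not know whether this inequality always holds.

\end{document}
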